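\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{center}
{\LARGE Global Solutions and Vessel Closure for\\[4pt]
Viscous Blood Flow in a Network}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Ruan, Clark, Zhao and Curcio suggested in 2002 that a viscous term might make the one-dimensional blood flow equations on a network solvable for all time. We show that this fails, both for the term $\mu Q_{xx}$ they proposed and for the standard Kelvin--Voigt wall law: there are smooth data for which a vessel closes in finite time and the velocity blows up. We also determine what does give global solutions. For Kelvin--Voigt walls, on networks with any topology and with data of any size, closure is the only possible breakdown. If the wall viscosity behaves like $A^{-a}$ as the area $A$ tends to zero, then, for the usual elastic laws, all solutions are global if and only if $a\ge3$. A sufficiently strong elastic resistance to collapse also gives global solutions.

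\section{Introduction}

This paper asks whether viscosity makes the one-dimensional model of blood flow in a network globally solvable. The question comes from Ruan, Clark, Zhao and Curcio \cite{RCZC}. They proved that the hyperbolic model is locally well-posed. In their closing discussion they proposed that the lack of global solutions might be cured by adding $\mu\nabla^2Q$ to the momentum equation. Viscous models have since become common in arterial simulation \cite{Al,FLQ,MLB,WFL}.

We begin with the model. The network has finitely many vessels, each parameterized by $x\in(0,1)$, whose ends meet at vertices. Loops are allowed. We omit the index of the vessel and set the density equal to one. The area $A$ and the flow rate $Q$ satisfy
\begin{equation}\label{model}
A_t+Q_x=0,\qquad Q_t+\Big(\frac{Q^2}{A}\Big)_x+A\,\partial_xP(x,A)+K\frac QA=\mathcal V,
\end{equation}
where $P$ is the elastic tube law and $K>0$ is constant on each vessel. The velocity is $u=Q/A$. The usual laws are $P=\beta\sqrt A+\mathrm{const}$ for arteries, the law $P=P^0e^{(A-A^0(x))/\beta}$ in \cite{RCZC}, and laws for collapsible tubes in which $-P$ grows like $A^{-3/2}$ as $A\to0$ \cite{Sh}.

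We consider two viscous terms,
\[
\mathcal V=\mu Q_{xx}\qquad\text{and}\qquad \mathcal V=A\,(\nu(x,A)Q_x)_x .
\]
The first is the one proposed in \cite{RCZC}. The second arises from the Kelvin--Voigt law, in which the pressure is $P+\nu A_t$. Usually $\nu$ is a multiple of $A^{-a}$, for example with $a=1/2$ in \cite{Al} and $a=1$ in \cite{WFL}. Both models have the form
\begin{equation}\label{sys}
A_t+Q_x=0,\qquad (mQ)_t+G_x+kQ=0,\qquad G=F-\nu Q_x,
\end{equation}
where
\[
m=A^{-b},\qquad k=KA^{-1-b},\qquad F=\frac{Q^2}{(1+b)A^{1+b}}+p(x,A).
\]
The first model, for uniform vessels, is the case $b=0$, $\nu=\mu$, $p'=AP'$. The Kelvin--Voigt model is the case $b=1$, $p=P$, and then $G$ is the total pressure.

For a vertex $v$, let $J_v(Q)$ be the sum of $Q(0)$ over the vessels that start at $v$, minus the sum of $Q(1)$ over those that end at $v$. We require $G$ to have a common value $G_v$ at all the ends meeting at $v$. In addition, $v$ is either a \emph{flow vertex}, where
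\begin{equation}\label{bcq}
J_v(Q)=Q_v^B(t),
\end{equation}
or a \emph{pressure vertex}, where
\begin{equation}\label{bcw}
G_v=\Pi_v-R_vJ_v(Q),\qquad \Pi_v'+\gamma_v\Pi_v+\kappa_vJ_v(Q)=W_v(t).
\end{equation}
Here $R_v,\gamma_v,\kappa_v\ge0$ are constants, $Q_v^B\in C^1[0,\infty)$ and $W_v\in C[0,\infty)$. An internal junction is a flow vertex with $Q_v^B=0$. Condition \eqref{bcw} contains the windkessel terminal. It also contains prescribed pressure, when the three constants vanish. The initial values are denoted by $A^I,Q^I,\Pi^I$.

Some global results are known for the hyperbolic model. It has global solutions on networks under smallness restrictions \cite{RCZC2}, and global entropy solutions in a single damped vessel \cite{LZ}. For the Kelvin--Voigt model the closest work is that of Maity, Raymond and Roy \cite{MRR}, who constructed a unique maximal strong solution on a network. Egger \cite{Eg} used the same coupling in a gas network with $a=2$, and proved the energy identity and global existence for a spatial discretization. A unidirectional approximation of the viscoelastic model was recently analyzed in \cite{AGY}. To our knowledge, neither large-data global existence nor breakdown has been proved for \eqref{sys}.

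We prove three main results.
\begin{enumerate}
\item For the Kelvin--Voigt model, a solution continues as long as the area stays away from zero (Theorem \ref{crit}).
\item All its solutions are global if $a\ge3$, or if $-P$ grows like $A^{-n}$ with $n\ge\max(3,5-a)$ (Theorem \ref{glob}). The data are of any size, and the vessels may be tapered or have discontinuous wall properties.
\item For the usual tube laws and $a<2+b$, a short constriction can close in finite time while the flow through it stays away from zero (Theorem \ref{clos}). This happens with smooth data for the term $\mu Q_{xx}$ and for the Kelvin--Voigt model with $a=1/2$. It also shows that the condition $a\ge3$ is sharp.
\end{enumerate}

Sections 2 and 3 give the local theory, first for the linear system and then for the quasilinear one. Section 4 proves the global results and Section 5 proves closure. Section 6 discusses what remains open.

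Throughout, we read $\nu A_t=G-F$ as an ordinary differential equation at each point, driven by a flux $G$ that is more regular than its parts. This device is classical for viscous gases and viscoelastic bars \cite{KS,Ho,Pe}. What differs here is the term $Q^2A^{-1-b}$ in $F$, which pulls the wall inward. Choking caused by this suction is familiar from models of collapsible tubes \cite{PL}. The difficulty in proving closure is that a narrowing vessel also resists the flow more strongly, and might stop it first. We overcome this with a cancellation in the equation for $A_x$, which keeps the narrow region too short to stop the flow.

\section{The linear system}

An integral without limits is taken in $x$ and summed over the vessels. The space $H^1$ consists of functions that are $H^1$ on each vessel, $\|\cdot\|_q$ is the norm of $L^q$, and $L^q(X)=L^q(0,T;X)$. We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. We often use
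\begin{equation}\label{int}
\|\varphi\|_\infty^2\lesssim\|\varphi\|_2\|\varphi\|_{H^1}.
\end{equation}

In this section $m,\nu,F,f$ are given functions of $(x,t)$. We solve
\begin{equation}\label{lin}
(mQ)_t+G_x=f,\qquad G=F-\nu Q_x
\end{equation}
with the vertex conditions of Section 1. With $J_v=J_v(Q)$, set
\[
E=\int\frac{G^2}{\nu},\qquad B=\sum_{\rm pressure}(R_vJ_v^2-2\Pi_vJ_v),\qquad
\rho=\sum_{\rm flow}G_v(Q_v^B)'-\sum_{\rm pressure}\Pi_v'J_v .
\]

\begin{theorem}\label{linth}
Let $T\le1$. Suppose that $M_0^{-1}\le m,\nu\le M_0$ and that $m_t,\nu_t$ have norm at most $M_0$ in $L^2(L^\infty)$. Let $F\in H^1(L^2)$ and $f\in L^2(L^2)$, and let $Q^I\in H^1$ satisfy \eqref{bcq} at $t=0$. Then \eqref{lin} has a unique solution with $Q\in C(H^1)\cap H^1(L^2)$ and $G\in L^2(H^1)$. It satisfies
\begin{multline}\label{linest}
\sup_t\|Q\|_{H^1}^2+\|Q_t\|_{L^2(L^2)}^2+\|G\|^2_{L^2(H^1)}\\
\le C\big(1+\|Q^I\|_{H^1}^2+|\Pi^I|^2+\|F\|^2_{L^\infty(L^2)}+\|F_t\|^2_{L^1(L^2)}+\|f\|^2_{L^2(L^2)}\big),
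\end{multline}
where $C$ depends only on $M_0$, the network and the vertex data. Moreover, $E+B$ is absolutely continuous, and
\begin{equation}\label{id}
\tfrac12(E+B)'+\int mQ_t^2=\int\Big[G\Big(\frac F\nu\Big)_t-\frac{G^2}2\Big(\frac1\nu\Big)_t+(f-m_tQ)Q_t\Big]+\rho .
\end{equation}
\end{theorem}

\paragraph{Proof.}
Let $V$ be the space of $\varphi\in H^1$ with $J_v(\varphi)=0$ at the flow vertices. Given \eqref{bcq} and the equations for $\Pi_v$, the problem is equivalent to
\begin{equation}\label{weak}
\int\big[(mQ)_t\varphi-G\varphi_x-f\varphi\big]=\sum_{\rm pressure}(\Pi_v-R_vJ_v)J_v(\varphi),\qquad\varphi\in V.
\end{equation}
Choose $\ell(x,t)$, affine in $x$, $C^1$ in $t$ and zero at $t=0$, so that $Q^I+\ell$ satisfies \eqref{bcq}. Apply Galerkin's method to $Q-Q^I-\ell\in V$, and test with $Q_t-\ell_t$. Up to terms linear in $\ell_t$, the result is
\begin{multline*}
\frac d{dt}\Big[\int\Big(\frac\nu2Q_x^2-FQ_x\Big)+\frac B2\Big]+\int mQ_t^2\\
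=\int\Big[\frac{\nu_t}2Q_x^2-F_tQ_x+(f-m_tQ)Q_t\Big]-\sum_{\rm pressure}\Pi_v'J_v .
\end{multline*}
Add a large multiple of $\|Q\|_2^2+|\Pi|^2$ to the bracket and use Gronwall's inequality. This bounds the first two terms of \eqref{linest}, so we can pass to the limit. The bound for $G$ follows from \eqref{lin}. Testing the difference of two solutions with itself gives uniqueness.

The limit is weakly continuous in $H^1$, and the last display gives $\limsup_{t\downarrow0}E(t)\le E(0)$. Hence $Q$ is right continuous in $H^1$ at $t=0$. By uniqueness it is right continuous at every $t$.

To prove \eqref{id}, take the increment of $Q_x=(F-G)/\nu$ between $t$ and $t+h$. Multiply it by $(G(t)+G(t+h))/2h$ and integrate the left side by parts. As $h\to0$, a pressure vertex contributes $(\Pi_vJ_v-\frac12R_vJ_v^2)'-\Pi_v'J_v$, and we obtain \eqref{id} in the sense of distributions. Its other terms are integrable in $t$. Thus $E+B$ is absolutely continuous, and $Q\in C(H^1)$. \eop

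\section{The quasilinear system}

From now on, $p(x,A)$ and $\nu(x,A)>0$ are measurable in $x$ and $C^2$ in $A$. We assume that $p,\nu,1/\nu$ and their first two $A$-derivatives are bounded, uniformly in $x$, on compact subsets of $A>0$. The data are \emph{admissible} if $A^I>0$, both $A^I$ and $1/A^I$ are bounded, and $Q^I\in H^1$ satisfies \eqref{bcq} at $t=0$. A \emph{solution} on $[0,T]$ has $A>0$, satisfies the equations almost everywhere, and has
\begin{multline*}
N=\sup_{x,t}(A+A^{-1})+\|A_t\|_{L^2(L^\infty)}+\|Q\|_{L^\infty(H^1)}\\
+\|Q_t\|_{L^2(L^2)}+\|G\|_{L^2(H^1)}<\infty .
\end{multline*}
In particular, classical solutions are solutions in this sense.

\begin{theorem}\label{loc}
For admissible data, \eqref{sys}--\eqref{bcw} has a unique solution on a maximal interval $[0,T^*)$. The difference $\Delta$ of two solutions on $[0,T]$ with the same $Q^B,W$ satisfies
\begin{multline}\label{stab}
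\sup_t\big(\|\Delta A\|_2+\|\Delta Q\|_2+|\Delta\Pi|\big)+\|\Delta Q_x\|_{L^2(L^2)}\\
\le C\big(\|\Delta A^I\|_2+\|\Delta Q^I\|_2+|\Delta\Pi^I|\big),
\end{multline}
where $C$ depends on the solutions only through $T$ and their values of $N$.
\end{theorem}

\paragraph{Proof.}
Let $X$ be the set of pairs $(\hat A,\hat Q)$ that take the initial values and satisfy
\[
\|\hat A_t\|_{L^2(L^\infty)}\le1,\qquad\sup|\hat Q-Q^I|\le1,\qquad\|\hat Q_t\|_{L^2(L^2)}\le M_1 .
\]
It is complete for the distance $d=\|\Delta\hat A_t\|_{L^2(L^2)}+\|\Delta\hat Q\|_{L^\infty(L^2)}$. For small $T$, the values of $\hat A$ lie in a fixed compact subset of $(0,\infty)$. Evaluate $m,\nu,F$ and $f=-k\hat Q$ at $(\hat A,\hat Q)$, solve \eqref{lin}, and put $A=A^I-\int_0^tQ_x\,dt$.

The right side of \eqref{linest} is at most $C_0(1+TM_1^2)$, with $C_0$ independent of $M_1$. Take $M_1^2=2C_0$ and $T\le M_1^{-2}$. By \eqref{int}, both $\sup|Q-Q^I|$ and $\|G\|_{L^2(L^\infty)}$ are $O(T^{1/4})$. Since $A_t=(G-F)/\nu$, the pair $(A,Q)$ lies in $X$ for small $T$.

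For two elements of $X$, the difference satisfies
\[
(m_1\Delta Q)_t+\big(\Delta F-\Delta\nu\,Q_{2,x}-\nu_1\Delta Q_x\big)_x=\Delta f-(\Delta m\,Q_2)_t .
\]
Test with $\Delta Q$. Estimate the term containing $Q_{2,t}$ by $\|\Delta\hat A\|_2\|Q_{2,t}\|_2\|\Delta Q\|_\infty$, and use $Q_{2,x}\in L^2(L^\infty)$. This gives
\begin{multline}\label{diff}
\frac d{dt}\Big(\int m_1\Delta Q^2+|\Delta\Pi|^2\Big)+c\|\Delta Q_x\|_2^2
\le h(t)\big(\|\Delta Q\|_2^2+|\Delta\Pi|^2+\|\Delta\hat A\|_2^2\big)\\
+C\|\Delta\hat Q\|_2^2+C\|\Delta\hat A_t\|_2\|\Delta Q\|_2,
\end{multline}
with $\int_0^Th\,dt\le C$. Since $\|\Delta\hat A\|_2\le T^{1/2}d$, the images are at distance at most $CT^{1/2}d$. So the map is a contraction for small $T$. The existence time depends only on bounds for $A^I$, $1/A^I$, $\|Q^I\|_{H^1}$, $\Pi^I$ and the vertex data.

For two solutions, \eqref{diff} holds without the hats, and $\Delta A_t=-\Delta Q_x$. Adding $\|\Delta A\|_2^2$ under the time derivative and using Gronwall's inequality gives \eqref{stab}, and with it uniqueness. \eop

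The next lemma says that low-order bounds suffice to continue a solution.

\begin{lemma}\label{cont}
Suppose that a solution on $[0,T)$, $T\le M$, satisfies
\begin{equation}\label{low}
M^{-1}\le A\le M,\qquad \sup_t\|Q\|_2+\int_0^T\|Q\|_{H^1}^2dt\le M,
\end{equation}
and that $\|Q^I\|_{H^1}+|\Pi^I|\le M$. Then $N\le C(M)$, and the solution extends beyond $T$.
\end{lemma}

\paragraph{Proof.}
Let $Y=1+\|Q\|_{H^1}^2$. The $\Pi_v$ are bounded, and $\|Q\|_\infty^2+\|F\|_2^2+|B|\lesssim Y^{1/2}$. Therefore $E+B+C_0\approx Y$ for a large $C_0$. From \eqref{sys},
\[
\|G\|_\infty\lesssim\|G\|_{H^1}\lesssim\|Q_t\|_2+Y^{3/4}.
\]
Use \eqref{id} with $f=-kQ$ and $A_t=-Q_x$. Its right side is at most
\[
C\big(Y^{3/2}+Y^{3/4}\|Q_t\|_2+Y\|G\|_\infty\big)\le\tfrac12\int mQ_t^2+CY^2 .
\]
Since $\int_0^TY\,dt$ is bounded, Gronwall's inequality bounds $Y$ and $\|Q_t\|_{L^2(L^2)}$. The other terms of $N$ are bounded by means of \eqref{sys}. Theorem \ref{loc}, applied at a time close to $T$, gives the extension. \eop

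We record two pointwise identities. For almost every $x$,
\begin{equation}\label{ode}
\nu(x,A)A_t=G-F(x,A,Q).
\end{equation}
Suppose that on some interval $p$ and $\nu$ are independent of $x$ and $A^I$ is absolutely continuous. The solution of \eqref{ode} is a Lipschitz function of $A^I(x)$ and of $G(x,\cdot),Q(x,\cdot)\in L^1$. Hence $A(\cdot,t)$ is absolutely continuous on that interval, and \eqref{ode} holds there at every $x$. Differentiating it in $x$ gives $(\nu A_x+mQ)_t=-F_x-kQ$. It follows that
\[
y=A^{1+b}(\nu A_x+mQ)=A^{1+b}\nu A_x+AQ
\]
satisfies
\begin{equation}\label{y}
y_t=\lambda y+g,
\end{equation}
where
\[
\lambda=\frac{(1+b)(G-p)-Ap'}{\nu A},\qquad
g=\Big(Ap'-\frac{Q^2}{A^{1+b}}\Big)\frac Q\nu-\frac{2QQ_x}{1+b}-KQ .
\]
The most singular coefficient, $Q^2/(\nu A^{2+b})$, is absent from $\lambda$. It arises once from $F_x$ and once, with the opposite sign, from $(A^{1+b})_t$.

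\section{Global solutions}

In this section $b=1$, and the network is connected and has at least one pressure vertex. We assume that $P$ is nondecreasing in $A$ and tends to infinity as $A\to\infty$, uniformly in $x$. Set
\[
e(x,A)=C_0+\int_1^AP(x,A')\,dA',\qquad\psi(x,A)=\int_1^A\nu(x,A')\,dA',
\]
with $C_0$ so large that $e\ge1+A$. We also assume
\begin{equation}\label{H1}
P\lesssim e,\qquad A^{-1}\lesssim\nu\lesssim1\ \text{ for }A\ge1,\qquad\nu\gtrsim1\ \text{ for }A\le1 .
\end{equation}
These conditions hold for the square-root and exponential laws, for $P=A^j-A^{-n}$ with $j,n>0$, and for $\nu=A^{-a}$ with $0\le a\le1$.

\begin{theorem}\label{crit}
If $T^*<\infty$, then the essential infimum of $A$ over the network and over $0\le t<T^*$ is zero.
\end{theorem}

\begin{theorem}\label{glob}
Suppose also that $\nu\approx A^{-a}$ for $A\le1$, where $a\ge0$, and that one of the following holds:
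\begin{enumerate}
\item[(i)] $a\ge3$;
\item[(ii)] $-P\approx A^{-n}$ for small $A$, with $n\ge\max(3,5-a)$.
\end{enumerate}
Then $T^*=\infty$ for all admissible data.
\end{theorem}

Both theorems rest on the following bounds. Let
\[
\mathcal E=\int\Big(\frac{Au^2}2+e\Big)+\sum_{\kappa_v>0}\frac{\Pi_v^2}{2\kappa_v},\qquad D=\int\nu Q_x^2,\qquad Z=\int A^{-2}.
\]

\begin{lemma}\label{en}
Let $T^*<\infty$. Suppose that $A$ has a positive lower bound on $[0,T^*)$, or that the hypotheses of Theorem \ref{glob} hold. Then
\[
\mathcal E(t),\qquad\int_0^t\big(D+\|u\|_2^2\big)dt,\qquad\Big|\int_0^tG(x,t')\,dt'\Big|,\qquad A(x,t)
\]
are bounded uniformly in $x$ and $t<T^*$.
\end{lemma}

\paragraph{Proof.}
Join each flow vertex to a pressure vertex by a path, and send the flow $Q_v^B(t)$ along it. The sum $\varphi(t)$ of these flows is constant on each vessel and satisfies \eqref{bcq}. Testing \eqref{weak} with $Q-\varphi$ gives
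\begin{multline*}
\frac d{dt}\int\Big(\frac{Au^2}2+e-\varphi u\Big)+D+\int Ku^2\\
=\int\Big(\frac{K\varphi u}A-\varphi_tu\Big)+\sum_{\rm pressure}G_vJ_v(Q-\varphi).
\end{multline*}
A vertex term is at most $\Pi_vJ_v+C(1+|\Pi_v|)$. If $\kappa_v>0$, the derivative of $\Pi_v^2/2\kappa_v$ cancels $\Pi_vJ_v$. If $\kappa_v=0$, then $\Pi_v$ is bounded, and we use
\[
\|Q\|_\infty\le\int(|Q|+|Q_x|)\lesssim\mathcal E+(\mathcal ED)^{1/2}.
\]
Also $|\int\varphi u|\le\frac12\mathcal E+CZ^{1/2}$. Young's inequality now yields
\begin{equation}\label{e1}
\mathcal E(t)+\int_0^t\big(D+\|u\|_2^2\big)dt\lesssim S(t):=1+Z(t)^{1/2}+\int_0^t(\mathcal E+Z)\,dt .
\end{equation}
Next integrate $u_t+G_x+Ku/A=0$ in time and along a path from a pressure vertex to $x$. Since $G$ is continuous across vertices, \eqref{e1} gives
\begin{equation}\label{e2}
\Big|\int_0^tG(x,t')\,dt'\Big|\lesssim S(t).
\end{equation}

We claim that $Z\lesssim S$. This is clear if $A$ is bounded below. In case (ii), $Z\lesssim\mathcal E$ because $n\ge3$. In case (i), $A^{-2}\lesssim C(1+A)-\psi$, and \eqref{ode} reads
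\begin{equation}\label{psi}
\psi_t=G-\tfrac12u^2-P .
\end{equation}
Integrate this in $x$ and $t$, and use \eqref{e1}, \eqref{e2} and $P\lesssim e$. This proves the claim.

Thus $\mathcal E+Z\lesssim S$. After absorbing $Z^{1/2}$, Gronwall's inequality bounds $S$. Finally, $\psi_t\le G+C$ whenever $A\ge1$. Hence $\psi$ is bounded above, and so is $A$, by \eqref{H1}. \eop

\paragraph{Proof of Theorem \ref{crit}.}
If $A$ had a positive lower bound, Lemma \ref{en} would give \eqref{low}, and Lemma \ref{cont} would extend the solution. \eop

\paragraph{Proof of Theorem \ref{glob}.}
Suppose $T^*<\infty$, and let $\delta>0$ be small. By Theorem \ref{crit}, there is a first time $t_2$ at which $\operatorname{ess\,inf}A=\delta$. Choose a point $x$ at which \eqref{ode} holds, $A\ge\delta$ up to time $t_2$, and $A(x,t_2)\le3\delta/2$. Let $t_1$ be the last time before $t_2$ at which $A(x,t_1)=2\delta$, and put $\tau=t_2-t_1$. As $\delta\to0$ we have $t_1\to T^*$.

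By Lemma \ref{en} and \eqref{int}, $\|Q\|_\infty^4\lesssim1+D$. This is integrable on $(0,T^*)$, so its integral over $(t_1,t_2)$ is $o(1)$. Integrating \eqref{psi} therefore gives
\begin{equation}\label{drop}
c\,\delta^{1-a}\le o(1)\,\delta^{-2}\tau^{1/2}+\int_{t_1}^{t_2}(P-G)(x,t)\,dt .
\end{equation}
In case (i), the right side is at most $o(\delta^{-2})+C$ and the left side is at least $c\,\delta^{-2}$. This is a contradiction.

In case (ii) we estimate $G$ locally. Take an interval of length $r=C_1\delta^{n-1}$ that contains $x$. For $x'$ in this interval, the momentum equation and Lemma \ref{en} give
\[
\Big|\int_{t_1}^{t_2}\big(G(x,t)-G(x',t)\big)dt\Big|\lesssim(r/\delta)^{1/2}+\delta^{-1}(r\tau)^{1/2}.
\]
Moreover $-G\le-P+\nu Q_x$, where $-P\lesssim e/\delta$ and $\nu\lesssim\delta^{-a}$. Averaging over $x'$, we obtain
\[
-\int_{t_1}^{t_2}G(x,t)\,dt\lesssim\Big(\frac r\delta\Big)^{1/2}+\frac{(r\tau)^{1/2}}\delta+\frac\tau{r\delta}+o(1)\Big(\frac{\tau\delta^{-a}}r\Big)^{1/2}.
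\]
The integral of $P$ in \eqref{drop} is at most $-c\tau\delta^{-n}$. Half of it absorbs the term $\tau/(r\delta)$ if $C_1$ is large. Since $n+a\ge5$, we have $(r/\delta)^{1/2}=o(\delta^{1-a})$ and $\delta^{-2}\le\delta^{(1-a-n)/2}$. Thus \eqref{drop} becomes
\[
\delta^{1-a}+\tau\delta^{-n}\le o(1)\Big(\delta^{1-a}+\big(\delta^{1-a}\cdot\tau\delta^{-n}\big)^{1/2}\Big),
\]
which is impossible. \eop

\paragraph{\emph{Remark:}}
Conditions (i) and (ii) concern only the limit $A\to0$. Given $A_*>0$, any wall law satisfying the assumptions of this section can be made to satisfy one of them by changing it only for $A<A_*$. By uniqueness, the resulting global solution equals the original one until some vessel narrows to $A_*$.

\section{Closure in finite time}

We return to $b\in\{0,1\}$ and to an arbitrary network. Fix a point $x_0\in[0,1]$ of one vessel. Suppose that near $x_0$, in that vessel, $p$ and $\nu$ are independent of $x$ and satisfy
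\begin{equation}\label{H2}
\nu\approx A^{-a},\qquad A|\nu'|\lesssim\nu,\qquad|p|+A|p'|\lesssim A^{\theta-1-b}\qquad\text{for }A\le1,
\end{equation}
with some $\theta>0$. The bound on $p$ holds, in both models, for all the tube laws listed in Section 1. We assume $0\le a<2+b$ and put
\[
s=2+b-a,\qquad\sigma=\begin{cases}1,&a<1,\\ s/6,&a\ge1.\end{cases}
\]
We first show that a constriction closes once it is narrow and steep enough.

\begin{lemma}\label{key}
For each $M\ge1$ there are $\delta_0,\Lambda,C>0$ with the following property. Let $\mathcal N$ be an interval around $x_0$ in $[0,1]$ on which the above assumptions hold. Suppose that at a time $t_0\le M$ a solution satisfies
\begin{enumerate}
\item[(a)] $A(x_0)=\delta\le\delta_0$ and $|Q(x_0)|\ge1/M$;
\item[(b)] $A$ is absolutely continuous on $\mathcal N$, and there
$\sgn(x-x_0)\,(A^s)_x\ge\Lambda|x-x_0|^{\sigma-1}$;
\item[(c)] $A\ge1/M$ outside $\mathcal N$, and $A,|Q|,|\Pi|,E\le M$.
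\end{enumerate}
Then $T^*\le t_0+C\delta^s$. On $[t_0,T^*)$ we have $A(x_0,t)^s\approx T^*-t$ and $|Q(x_0,t)|\ge1/(2M)$.
\end{lemma}

\paragraph{Proof.}
Write $\alpha(t)=A(x_0,t)$ and $\omega=\max(1,\alpha^{a-1})$. Consider a time interval starting at $t_0$ on which
\begin{equation}\label{boot}
\begin{gathered}
\alpha\le\delta^{1/2},\qquad\alpha/2\le A\le2M,\\
\|Q-Q(t_0)\|_\infty\le\frac1{2M},\qquad\int_{t_0}^t\omega\|G\|_\infty dt\le\eta .
\end{gathered}
\end{equation}
We will choose $\Lambda$ large, $\eta\le1$ small, and then $\delta_0$ small, so that all these inequalities improve. The constants below are independent of $\Lambda,\eta,\delta$ and $\mathcal N$.

\emph{Step 1: the area at $x_0$.} Let $\Psi(A)=\int_0^A(A')^{1+b}\nu(A')\,dA'\approx A^s$. By \eqref{ode},
\begin{equation}\label{Psi}
\Psi(\alpha)'=\alpha^{1+b}(G-p)-\frac{Q^2}{1+b}.
\end{equation}
Here $|Q(x_0,t)|\approx1$, the term $\alpha^{1+b}p=O(\delta^{\theta/2})$ is small, and $\alpha^{1+b}\lesssim\omega\Psi(\alpha)$. Consequently the function
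\[
\zeta=\Psi(\alpha)\exp\Big(-\int_{t_0}^t\frac{\alpha^{1+b}G(x_0,t)}{\Psi(\alpha)}\,dt\Big)
\]
satisfies
\begin{equation}\label{zeta}
\zeta\approx\alpha^s,\qquad-\zeta'\approx1 .
\end{equation}
It follows that $\alpha\lesssim\delta$ and $t-t_0\lesssim\delta^s$. Also $\int_{t_0}^t\alpha^{-q}dt\lesssim\delta^{s-q}$ for each $q<s$.

\emph{Step 2: the shape of the constriction.} On $\mathcal N$ we have $|Q_x|\lesssim A^{1-s}+A^a|G|$. So the coefficients of \eqref{y} satisfy
\[
|\lambda|\lesssim1+\alpha^{\theta-s}+\omega\|G\|_\infty,\qquad|g|\lesssim1+\alpha^{1-s}+\|G\|_\infty .
\]
Both have bounded time integrals. Since $y=\Psi(A)_x+AQ$ and $AQ$ is bounded, hypothesis (b) gives
\[
\sgn(x-x_0)\,(A^s)_x\ge(c\Lambda-C)|x-x_0|^{\sigma-1}.
\]
For large $\Lambda$, therefore, $A^s\ge\alpha^s+|x-x_0|^\sigma$ on $\mathcal N$.

Wherever $1/(2M)\le A\le2M$, we have $|A_t|\lesssim1+\|G\|_\infty$. For small $\eta$ and $\delta_0$, it follows that $A\le3M/2$ everywhere and $A\ge1/(2M)$ outside $\mathcal N$. This improves the first line of \eqref{boot}. It also gives
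\begin{equation}\label{prof}
A^s\gtrsim\alpha^s+d^\sigma,
\end{equation}
where $d=|x-x_0|$ on the vessel of $x_0$ and $d=1$ on the others.

\emph{Step 3: an inequality for $E$.} On the whole network,
\begin{gather*}
|A_t|\lesssim A^{1-s}+A^a|G|,\qquad|(F/\nu)_t|\lesssim A^{-s}|A_t|+A^{1-s}|Q_t|,\\
|(1/\nu)_t|\lesssim A^{a-1}|A_t|,\qquad|m_t|+k\lesssim A^{-1-b}(1+|A_t|).
\end{gather*}
Let $\mathcal D=\int(mQ_t^2+G_x^2/m)$. Insert these bounds into \eqref{id} and into $G_x=-mQ_t-(m_t+k)Q$. Young's inequality gives
\begin{multline}\label{E}
(E+B)'+c\mathcal D\lesssim\int\big(|G|A^{1-2s}+G^2A^{a-s}+A^{-b-2s}+A^{-2-b}\big)\\
+\omega\|G\|_\infty(E+1)+1 .
\end{multline}
Note that $B$ is bounded. We now distinguish two cases.

\emph{Case 1: $a<1$.} Here $\sigma=1$ and $s>1+b$. Let $L=\ln(1/\alpha)$. By \eqref{prof},
\[
\int A^{-q}\lesssim\alpha^{s-q}\quad(q>s),\qquad\int A^{-q}\lesssim L\quad(q\le s).
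\]
The integral in \eqref{E} is thus bounded by a multiple of $\alpha^{1-s}\|G\|_\infty+L\|G\|_\infty^2+\alpha^{-b-s}$. The first of these terms is controlled by the other two, because $2-2s\ge-b-s$. By \eqref{int},
\begin{equation}\label{Ginf}
\|G\|_\infty^2\lesssim\alpha^{-a}E+\alpha^{-(a+b)/2}(E\mathcal D)^{1/2}.
\end{equation}
Hence
\[
(E+B)'+\tfrac c2\mathcal D\lesssim\alpha^{-b-s}+\big(L^2\alpha^{-a-b}+\omega\|G\|_\infty\big)(E+1).
\]
The coefficient of $E+1$ has a bounded time integral, since $a+b<s$. Gronwall's inequality and \eqref{zeta} give
\begin{equation}\label{Eb}
E(t)+\int_{t_0}^t\mathcal D\,dt\lesssim L\,\alpha(t)^{-b}.
\end{equation}

This bound degenerates as $\alpha\to0$, but it does so slowly compared with the time that remains. Divide time into the intervals $I_j$ on which $2^{-j-1}\le\zeta/\zeta(t_0)\le2^{-j}$. On $I_j$ we have $\alpha\approx\alpha_j:=2^{-j/s}\delta$, and $|I_j|\lesssim\alpha_j^s$. Put $L_j=\ln(1/\alpha_j)$. From \eqref{Ginf}, \eqref{Eb} and H\"older's inequality,
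\[
\int_{I_j}\omega\|G\|_\infty dt\lesssim L_j\,\alpha_j^{a-1}\Big(\alpha_j^{s-(a+b)/2}+\alpha_j^{(3s-a-3b)/4}\Big)\lesssim L_j\,\alpha_j^{1/2}.
\]
For $t,t'\in I_j$ we also have
\[
\|Q(t)-Q(t')\|_2^2\lesssim L_j\alpha_j^{s-b},\qquad\|Q_x\|_2^2\lesssim E+\int A^{2-2s}\lesssim L_j\alpha_j^{-b}.
\]
Since $s-2b\ge1-a$, inequality \eqref{int} gives $\|Q(t)-Q(t')\|_\infty\lesssim L_j\alpha_j^{(1-a)/4}$. The sums of both bounds over $j$ tend to zero with $\delta$. This improves the second line of \eqref{boot}.

\emph{Case 2: $a\ge1$.} Here $\omega=1$ and $s\le2$. By \eqref{prof}, $A\gtrsim d^{1/6}$, so $\int A^{-5}\lesssim1$. The integral in \eqref{E} is therefore at most $C(1+\|G\|_\infty^2)$. Averaging over intervals of length $h<1$, and using $\int(\nu+m^2)\lesssim1$, we get
\[
\|G\|_\infty\lesssim h^{-1}E^{1/2}+h^{1/4}\mathcal D^{1/2}.
\]
Fix $h$ small. Then \eqref{E} gives $E+\int_{t_0}^t\mathcal D\,dt\lesssim1$, and hence $\|Q_x\|_2\lesssim1$. Consequently
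\[
\int_{t_0}^t\|G\|_\infty dt\lesssim\delta^{s/2},\qquad\|Q-Q(t_0)\|_\infty\lesssim\delta^{s/4}.
\]
Again the second line of \eqref{boot} improves.

By continuity, \eqref{boot} holds on all of $[t_0,T^*)$, so $T^*-t_0\lesssim\delta^s$. If $\zeta$ had a positive limit at $T^*$, then $A$, $1/A$ and $\|Q\|_{H^1}$ would be bounded, contrary to Lemma \ref{cont}. Thus $\zeta\to0$, and \eqref{zeta} gives $\alpha^s\approx T^*-t$. \eop

The next theorem shows that the vessel need not be nearly closed at the start. A short constriction placed in a given flow follows an ordinary differential equation, and it closes if the solution of that equation reaches zero. Fix $\chi\in C^\infty[0,\infty)$ with $\chi(0)=1$, $\chi'<0$ on $[0,1)$ and $\chi=0$ on $[1,\infty)$.

\begin{theorem}\label{clos}
Let $(\bar A,\bar Q)$ be a solution on $[0,T]$, with $\bar A^I$ Lipschitz near $x_0$, and let $0<\alpha_0<\bar A^I(x_0)$. Suppose that the solution of
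\begin{equation}\label{lim}
\nu(\bar\alpha)\bar\alpha'=\bar G(x_0,t)-F\big(\bar\alpha,\bar Q(x_0,t)\big),\qquad\bar\alpha(0)=\alpha_0,
\end{equation}
tends to zero at a time $T_0<T$, and that $\bar Q(x_0,T_0)\ne0$. On the vessel of $x_0$, replace the initial area by
\[
A^I_\varepsilon(x)=\bar A^I(x)-\big(\bar A^I(x_0)-\alpha_0\big)\,\chi\big(|x-x_0|^\sigma/\varepsilon^\sigma\big).
\]
Let $Q^I_\varepsilon\to\bar Q^I$ in $H^1$ be admissible, and keep all other data. Then, for small $\varepsilon$, the new solution has a finite maximal time $T_\varepsilon$, and $T_\varepsilon\to T_0$. For $t$ near $T_\varepsilon$,
\[
A(x_0,t)\approx(T_\varepsilon-t)^{1/s},\qquad|u(x_0,t)|\approx(T_\varepsilon-t)^{-1/s}.
\]
If $\bar Q^I(x_0)\ne0$, the hypothesis on \eqref{lim} holds for all sufficiently small $\alpha_0$.
\end{theorem}

\paragraph{Proof.}
For $0\le\xi\le1$, let $\Xi(t,\xi)$ solve the equation in \eqref{lim} with initial value $\bar A^I(x_0)-(\bar A^I(x_0)-\alpha_0)\chi(\xi^\sigma)$. Then $\Xi$ increases in $\xi$, with $\Xi(t,0)=\bar\alpha(t)$ and $\Xi(t,1)=\bar A(x_0,t)$. Choose $\xi_0<1$ such that $\Xi(t,\xi_0)\ge\frac12\bar A(x_0,t)$ on $[0,T]$.

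Let $M/4$ exceed $1$, $T$, $1/|\bar Q(x_0,T_0)|$ and the suprema of $\bar A,1/\bar A,|\bar Q|,|\bar\Pi|,\bar E$. Take $\delta_0$ and $\Lambda$ from Lemma \ref{key}. Fix $\delta\le\delta_0$. Choose $t'<t''<T_0$ so close to $T_0$ that $\bar\alpha\le\delta/2$ and $|\bar Q(x_0,t)|\ge2/M$ on $[t',t'']$.

We claim that the new solution exists on $[0,t'']$ for small $\varepsilon$, with $N$ bounded independently of $\varepsilon$, and that on this interval
\begin{equation}\label{conv}
\begin{gathered}
(Q,\Pi)\to(\bar Q,\bar\Pi)\ \text{uniformly},\qquad G\to\bar G\ \text{in }L^2(L^\infty),\\
A-A^\circ_\varepsilon\to0\ \text{uniformly}.
\end{gathered}
\end{equation}
Here $A^\circ_\varepsilon=\Xi(t,|x-x_0|/\varepsilon)$ on the part $|x-x_0|\le\varepsilon$ of the vessel, and $A^\circ_\varepsilon=\bar A$ elsewhere.

To prove the claim, choose $M'$ such that $A^\circ_\varepsilon$, $\bar Q$ and the data satisfy the bounds of Lemma \ref{cont} on $[0,t'']$ with constant $M'/2$. Let $[0,t_\varepsilon)\subset[0,t'']$ be the largest interval on which the new solution satisfies them with constant $M'$. On that interval Lemma \ref{cont} bounds $N$. Since $\|A^I_\varepsilon-\bar A^I\|_2\to0$, the left side of \eqref{stab} tends to zero, and so does $G-\bar G$ in $L^2(L^2)$. Interpolation gives the first line of \eqref{conv}. The second line follows from continuous dependence in \eqref{ode}, because $\bar G(x,\cdot)$ and $\bar Q(x,\cdot)$ are continuous in $x$ with values in $L^1$. The bounds therefore hold with a constant smaller than $M'$. Hence $t_\varepsilon=t''$, and the claim follows.

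By \eqref{conv}, $E\to\bar E$ in $L^1(t',t'')$. So there is $t_0\in[t',t'']$ with $E(t_0)\le M$. Put $\mathcal N=\{|x-x_0|\le\xi_0\varepsilon\}$. Hypotheses (a) and (c) of Lemma \ref{key} hold at $t_0$, with $A(x_0,t_0)\le\delta$. Initially,
\[
\sgn(x-x_0)\,A_x\ge(c\,\varepsilon^{-\sigma}-C)\,|x-x_0|^{\sigma-1}\quad\text{on }\mathcal N .
\]
The time integrals of $|\lambda|$ and $|g|$ in \eqref{y} over $[0,t'']$ are bounded independently of $\varepsilon$. So the same inequality holds at $t_0$ with other constants. This gives (b) for small $\varepsilon$. Lemma \ref{key} now yields the stated rates, and $t'\le T_\varepsilon\le t''+C\delta^s$. Since $\delta$ and $T_0-t'$ can be taken arbitrarily small, $T_\varepsilon\to T_0$.

For the last assertion, write \eqref{lim} in the form \eqref{Psi}. As long as $\Psi(\bar\alpha)\le2\Psi(\alpha_0)$ and $t\lesssim\alpha_0^s$, we have
\[
\int_0^t\bar\alpha^{1+b}|\bar G|\,dt=\alpha_0^{1+b}\,o(t^{1/2})=o(\alpha_0^s),
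\]
because $\bar G(x_0,\cdot)\in L^2$ and $s\le2(1+b)$. Hence $\Psi(\bar\alpha)\le(1+o(1))\Psi(\alpha_0)-ct$. Thus $\bar\alpha$ reaches zero within a time $O(\alpha_0^s)$, before $\bar Q(x_0,t)$ can vanish. \eop

\paragraph{\emph{Remark:}}
For $a<1$ the added constriction is Lipschitz. It is $C^\infty$ on the closed vessel if $x_0$ is an end, that is, a source, a terminal or a junction. For $a\ge1$ it is H\"older continuous. The derivatives of $Q^I_\varepsilon$ at the vessel ends can be assigned freely by changes that are small in $H^1$. So the breakdown is not an effect of incompatible data.

\medskip
We can now answer the question of \cite{RCZC}.

\begin{corollary}
Consider \eqref{model} in one uniform vessel, with the square-root or the exponential tube law, and with the same constant flow rate $Q>0$ prescribed at both ends. For $\mathcal V=\mu Q_{xx}$ and any $\mu>0$, there are $C^\infty$ data with $A^I>0$ such that $T^*<\infty$ and $A(0,t)\approx(T^*-t)^{1/2}$. For the Kelvin--Voigt term with $\nu$ a multiple of $A^{-1/2}$, the same holds with exponent $2/5$.
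\end{corollary}

\paragraph{Proof.}
Apply Theorem \ref{clos} at $x_0=0$ to the local solution with constant initial data. In the two models $s=2$ and $s=5/2$. \eop

\begin{corollary}
Under the assumptions of Section 4, let $\nu\approx A^{-a}$ for $A\le1$, where $a\ge0$. Suppose that on some segment of some vessel the wall law is independent of $x$ and satisfies \eqref{H2}. Fix any vertex data. Then the solution is global for all admissible initial data if and only if $a\ge3$.
\end{corollary}

\paragraph{Proof.}
Sufficiency is Theorem \ref{glob}(i). If $a<3$, take $x_0$ inside the segment, $\bar A^I=1$, and an admissible $\bar Q^I$ with $\bar Q^I(x_0)\ne0$. Then apply Theorem \ref{clos}. \eop

\section{Discussion}

Wall viscosity removes the shocks of the hyperbolic model, but it does not prevent a vessel from closing. Equation \eqref{Psi} explains the threshold. A flow through a short constriction lowers $\Psi(A)$ at a rate proportional to $Q^2$. For the Kelvin--Voigt model, the total decrease needed to reach $A=0$ is finite exactly when $a<3$.

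For a steady flow the criterion \eqref{lim} is explicit. Take $b=1$ and $P=\beta\sqrt A+\mathrm{const}$. Then $F(\cdot,\bar Q)$ decreases while $|u|$ exceeds the wave speed $\sqrt{AP'}$, and increases afterwards. A steady flow faster than the wave speed is therefore closed by a constriction of arbitrarily small depth, provided it is short enough. In a slower flow, a short constriction closes if $\alpha_0$ lies below the smaller root of $F(\alpha,\bar Q)=F(\bar A,\bar Q)$. When the velocity is one tenth of the wave speed, this root is about $0.06\bar A$. These are statements about the equations. Near closure, the long-wave assumption behind a one-dimensional model no longer holds for a real vessel.

Several questions are not settled here. For $a<3$ we do not know the exact elastic threshold: closure occurs for $n<2$ and is excluded for $n\ge\max(3,5-a)$. Our $C^\infty$ examples require $a<1$ and close at the end of a vessel, while the other examples are Lipschitz or H\"older continuous. Finally, the global theorems use the energy identity. They therefore cover the Kelvin--Voigt term with continuity of total pressure, but not the term $\mu Q_{xx}$ or the static pressure junction condition of \cite{RCZC}. The counterexample to the proposal of \cite{RCZC} involves a single vessel, so it does not depend on the choice of junction condition.

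\begin{thebibliography}{99}

\bibitem{Al} J. Alastruey, A. W. Khir, K. S. Matthys, P. Segers, S. J. Sherwin, P. R. Verdonck, K. H. Parker and J. Peir\'o, Pulse wave propagation in a model human arterial network: assessment of 1-D visco-elastic simulations against in vitro measurements, \emph{J. Biomech.} 44 (2011).

\bibitem{AGY} D. Alonso-Or\'an, R. Granero-Belinch\'on and C. Yanes P\'erez, Asymptotic models for viscoelastic one-dimensional blood flow, arXiv:2604.05679.

\bibitem{Eg} H. Egger, A robust conservative mixed finite element method for compressible flow on pipe networks, arXiv:1609.04988.

\bibitem{FLQ} L. Formaggia, D. Lamponi and A. Quarteroni, One-dimensional models for blood flow in arteries, \emph{J. Engrg. Math.} 47 (2003).

\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995).

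\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977).

\bibitem{LZ} T. Li and K. Zhao, Global existence and long-time behavior of entropy weak solutions to a quasilinear hyperbolic blood flow model, \emph{Netw. Heterog. Media} 6 (2011).

\bibitem{MRR} D. Maity, J.-P. Raymond and A. Roy, Existence and uniqueness of maximal strong solution of a 1D blood flow in a network of vessels, \emph{Nonlinear Anal. Real World Appl.} 63 (2022); hal-02912208.

\bibitem{MLB} L. O. M\"uller, G. Leugering and P. J. Blanco, Consistent treatment of viscoelastic effects at junctions in one-dimensional blood flow models, \emph{J. Comput. Phys.} 314 (2016).

\bibitem{PL} T. J. Pedley and X. Y. Luo, Modelling flow and oscillations in collapsible tubes, \emph{Theoret. Comput. Fluid Dynamics} 10 (1998).

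\bibitem{Pe} R. L. Pego, Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability, \emph{Arch. Rational Mech. Anal.} 97 (1987).

\bibitem{RCZC} W. Ruan, M. E. Clark, M. Zhao and A. Curcio, A hyperbolic system in a one-dimensional network, arXiv:math-ph/0209015.

\bibitem{RCZC2} W. Ruan, M. E. Clark, M. Zhao and A. Curcio, Global solution to a hyperbolic problem arising in the modeling of blood flow in circulatory systems, \emph{J. Math. Anal. Appl.} 331 (2007).

\bibitem{Sh} A. H. Shapiro, Steady flow in collapsible tubes, \emph{J. Biomech. Eng.} 99 (1977).

\bibitem{WFL} X. Wang, J.-M. Fullana and P.-Y. Lagr\'ee, Verification and comparison of four numerical schemes for a 1D viscoelastic blood flow model, arXiv:1302.5505.

\end{thebibliography}

\end{document}
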